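\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\writhe}{wr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Defect of the signature quasimorphisms]
{On the defect of the signature quasimorphisms of braid groups}
\author{Claude}
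\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the defects of the homogenized Levine--Tristram signatures on
the braid group $B_n$, and of all their superpositions. If
$\varphi_\theta$ denotes the homogenized signature at $e^{2\pi i\theta}$
and $\mu$ is a finite signed measure on $(0,1/2]$, then
\[
D\Bigl(\int\varphi_\theta\,d\mu(\theta)\Bigr)
=2\int\bigl(\lceil n\theta\rceil-1\bigr)\,d|\mu|(\theta).
\]
This gives the defect of the homogenized $L^2$-signature and the Gromov
norm of the Meyer class of every unitary Burau representation. It also
determines the defects of the Calegari--Monden--Sato quasimorphisms on
mapping class groups of pointed spheres, and proves their linear
independence for any number of points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Quasimorphisms connect braid groups with knot theory, bounded cohomology,
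and surface dynamics. For a real function $\varphi$ on a group, put
\[
\delta\varphi(a,b):=\varphi(ab)-\varphi(a)-\varphi(b),
\qquad
D(\varphi):=\sup_{a,b}|\delta\varphi(a,b)|.
\]
The function is a quasimorphism if its \emph{defect} $D(\varphi)$ is
finite. The defect is the constant that enters quantitative applications.
For example, a homogeneous quasimorphism with nonzero defect bounds stable
commutator length from below \cite{Bavard}:
\begin{equation}
\label{eq:Bavard}
\scl(a)\geq\frac{|\varphi(a)|}{2D(\varphi)}.
\end{equation}

Link signatures give a continuous family of examples. For a braid
$a\in B_n$, let $\sign_\theta(a)$ be the Levine--Tristram signature of its
closure at $\omega=e^{2\pi i\theta}$. Since
$\sign_\theta=\sign_{1-\theta}$, we take $0<\theta\leq1/2$. Gambaudo and
Ghys used the classical signature to construct quasimorphisms on groups of
area-preserving diffeomorphisms \cite{GG04}. They then identified
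$\delta\sign_\theta$ with the Meyer cocycle of the Burau representation
\cite{GG05}; see \cite{CC} for a generalization. We study the
homogenizations
\[
\varphi_\theta(a):=\lim_{N\to\infty}\frac{\sign_\theta(a^N)}{N}.
\]

Calegari, Monden, and Sato \cite{CMS} considered the corresponding
homogeneous quasimorphisms $\psi_{m,j}$, $2\leq j\leq m/2$, on the mapping
class group $\mathcal M_0^m$ of the sphere with $m$ marked points. They
proved that
\begin{equation}
\label{eq:CMS}
D(\psi_{m,j})\leq m-2,
\end{equation}
with equality in the symplectic case $j=m/2$, and they verified linear
independence for small $m$. Their work leaves open the other defects and
independence in general. More broadly, one may ask for the defect of an
arbitrary combination of signatures. An important one is their average
over the unit circle, the abelian $L^2$-signature \cite{COT}.

We answer these questions. For a finite signed Borel measure $\mu$ on
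$(0,1/2]$, write
\[
\varphi_\mu:=\int\varphi_\theta\,d\mu(\theta),
\qquad
p_n(\theta):=\lceil n\theta\rceil-1.
\]

\begin{theorem}
\label{thm:main}
Let $n\geq3$, and let $\mu$ be a finite signed Borel measure on $(0,1/2]$.
\begin{enumerate}
\item The defect of $\varphi_\mu$ on $B_n$ is
\begin{equation}
\label{eq:main}
D(\varphi_\mu)=2\int p_n(\theta)\,d|\mu|(\theta).
\end{equation}
In particular, $D(\varphi_\theta)=2(\lceil n\theta\rceil-1)$.

\item The class $[\delta\varphi_\mu]\in H^2_b(B_n;\R)$ has Gromov norm
$\int p_n\,d|\mu|$.

\item If $m\geq4$ and the $c_j$ are real numbers, then on $\mathcal M_0^m$
\[
D\Bigl(\sum_{2\leq j\leq m/2}c_j\psi_{m,j}\Bigr)
=2\sum_{2\leq j\leq m/2}(j-1)|c_j|.
\]
In particular, the $\psi_{m,j}$ are linearly independent.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:CMS} is an equality only when $j=m/2$, and for fixed $j$
the defect does not depend on $m$. Formula \eqref{eq:main} also says that
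the defects at different parameters never cancel, even when the
parameters are very close or correspond to Galois conjugate roots of
unity. Taking for $\mu$ twice the Lebesgue measure gives the following.

\begin{corollary}
\label{cor:L2}
The homogenization of $a\mapsto\int_0^1\sign_\theta(a)\,d\theta$ on $B_n$
has defect $(n-2)/2$ if $n$ is even, and $(n-1)^2/(2n)$ if $n$ is odd.
\end{corollary}

The exact defects improve the lower bounds that signatures give for stable
commutator length. For a separating Dehn twist in genus two we obtain
$2/5$, whereas the symplectic signature gives $1/10$ \cite{Monden}; see
Corollary~\ref{cor:scl}.

The upper bound in \eqref{eq:main} is a Milnor--Wood inequality. The Burau
representation preserves a Hermitian form of real rank $p_n(\theta)$, and
the norm of the bounded K\"ahler class of a unitary group is proportional
to its rank \cite{DT}. The work lies in the lower bound. For comparison,
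Burger and Iozzi proved that inequivalent Zariski dense representations
into $\mathrm{PU}(p,q)$, $p<q$, have bounded K\"ahler classes that are
independent over $\Z$ \cite{BI}. Farre found isometric copies of $\ell^1$
spanned by volume classes of suitable dense representations into
$\mathrm{PSL}(2,\C)$ \cite{Farre}. Here we must treat discrete
representations, dense representations, and continuous families together.

For one parameter, we construct extremal pairs of braids from commuting
subgroups of rank one. For several parameters, we find braids that act
almost trivially on one set of parameters and act almost as operators of
rank one on most of another. These allow us to prescribe a braid on the
first set while nearly preserving its fixed points on the second. To
separate nearby parameters, we iterate a word map whose derivative is
governed by a polynomial with integer coefficients.

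Section~\ref{sec:background} fixes the notation and proves the upper
bound. Section~\ref{sec:single} treats a single parameter.
Section~\ref{sec:separation} separates the parameters, and
Section~\ref{sec:measures} proves parts (1) and (2) of
Theorem~\ref{thm:main}. Section~\ref{sec:spheres} proves part (3) and the
application to Dehn twists.

\section{Background on signatures of closed braids}
\label{sec:background}

Throughout, $n\geq3$, the standard generators of $B_n$ are
$\sigma_1,\ldots,\sigma_{n-1}$, and $T_r=(\sigma_1\cdots\sigma_{r-1})^r$
is the full twist on the first $r$ strands. A quasimorphism $f$ differs
from its homogenization $\bar f$ by at most $D(f)$, and
\begin{equation}
\label{eq:homogenization}
D(\bar f)\leq2\|[\delta f]\|\leq2D(f);
\end{equation}
see \cite[Lemmas~2.21 and~2.58]{Calegari}.

\subsection{Continuity in the parameter}

\begin{lemma}
\label{lem:continuity}
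For each $a\in B_n$, the function $\theta\mapsto\varphi_\theta(a)$ is
bounded and continuous.
\end{lemma}

\begin{proof}
We use standard properties of link signatures; see \cite{Conway}. The
closure of $ab$ is obtained from the split union of the closures of $a$
and $b$ by $n$ oriented band moves. Hence $D(\sign_\theta)\leq n$, and
\[
|\varphi_\theta(a)-\sign_\theta(a^N)/N|\leq n/N
\qquad\text{for all }\theta.
\]
Near a given parameter, the signature of a fixed link changes by at most
its nullity at that parameter. The nullity is a first twisted Betti number
of the link complement. It is less than $n$ for a closed $n$-braid, whose
group has $n$ generators. Therefore
$\limsup_{\theta'\to\theta}|\varphi_{\theta'}(a)-\varphi_\theta(a)|\leq3n/N$
for every $N$.
\end{proof}

\subsection{The Burau representation}

Let $e_1,\ldots,e_{n-1}$ be a basis of $\C^{n-1}$. Define a Hermitian form
$H$, linear in the first variable, by
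\[
H(e_k,e_k)=-2\cos\pi\theta,
\qquad
H(e_k,e_{k\pm1})=1,
\]
with all other entries zero. The formula
\[
\sigma_k(x)=x+e^{i\pi\theta}H(x,e_k)e_k
\]
defines the reduced Burau representation in its unitary form
\cite{Squier}; see also \cite{McMullen}. For $\theta<1/2$, each generator
is a complex reflection with nontrivial eigenvalue $\lambda:=-\omega$. For
$\theta=1/2$, the generators are integral symplectic transvections in the
basis $(i^ke_k)$.

Put $U_r:=\operatorname{span}(e_1,\ldots,e_{r-1})$. The Gram matrix of
$U_r$ has eigenvalues $2\cos(\pi k/r)-2\cos\pi\theta$, $1\leq k<r$, and
determinant
\begin{equation}
\label{eq:determinant}
(-1)^{r-1}\sin(\pi r\theta)/\sin(\pi\theta).
\end{equation}
Thus $U_r$ has positive index $\lceil r\theta\rceil-1$. It is
nondegenerate unless $r\theta\in\Z$, when its radical is a line. The twist
$T_r$ acts as $\omega^r$ on $U_r$ and trivially on $U_r^\perp$.

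We denote by
\[
\rho_\theta\colon B_n\longrightarrow\mathrm U(p,q),
\qquad
p=p_n(\theta)\leq q=n-1-\lfloor n\theta\rfloor,
\]
the representation on the quotient of $U_n$ by its radical. It is
irreducible, because an invariant subspace either contains all the $e_k$
or is orthogonal to all of them.

\subsection{The rotation cocycle}
\label{subsec:rotation}

Let $\mathcal D$ be the closed unit ball of complex $q\times p$ matrices
for the operator norm. For $Z\in\mathcal D$, let
$v(Z)\in\Lambda^p\C^{p+q}$ be the exterior product of the columns of
$\binom{I}{Z}$. The form $\operatorname{diag}(I_p,-I_q)$ induces a
Hermitian form with
\[
\langle v(Z),v(W)\rangle=\det(I-W^*Z).
\]
We call $Z$ and $W$ \emph{transverse} if this number is nonzero. In that
case put
\[
\alpha(Z,W):=\sum_{k=1}^p\arg(1-z_k),
\]
where the $z_k$ are the eigenvalues of $W^*Z$ and the arguments lie in
$(-\pi/2,\pi/2)$. This function is continuous on transverse pairs, and
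$|\alpha|\leq p\pi/2$.

The group $\mathrm U(p,q)$ acts on $\mathcal D$ by
$g\,v(Z)=j(g,Z)\,v(gZ)$, with $j(g,Z)\neq0$. A \emph{lift} of $g$ is a
continuous branch $\eta(g,\cdot)$ of $\arg j(g,\cdot)$. Lifts are
multiplied by the rule $\eta(gh,Z)=\eta(g,hZ)+\eta(h,Z)$. For transverse
$Z,W$,
\begin{equation}
\label{eq:kernel}
\eta(g,Z)-\eta(g,W)=\alpha(Z,W)-\alpha(gZ,gW).
\end{equation}
Indeed, invariance of the Hermitian form gives this identity modulo
$2\pi$. It holds exactly when $Z=W$ is an interior point, and the general
case follows by continuity.

By \eqref{eq:kernel}, $|\eta(g,Z)-\eta(g,0)|\leq p\pi/2$. Hence
$\eta(\cdot,0)$ is a quasimorphism of defect at most $p\pi/2$ on the group
of lifts. Its homogenization $\rot$ is continuous and satisfies
$\rot(g)=\eta(g,Z)$ at every fixed point $Z\in\mathcal D$ of $g$. The
cocycle
\[
\tau(g,h):=\rot(gh)-\rot(g)-\rot(h)
\]
does not depend on the lifts and descends to $\mathrm{PU}(p,q)$. It is
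continuous, invariant under conjugation, and additive under orthogonal
direct sums. By \eqref{eq:homogenization}, $|\tau|\leq p\pi$. For $p=0$ we
set $\tau=0$.

\subsection{The upper bound}

\begin{proposition}
\label{prop:cocycle}
For each $\theta$ there is a sign $\kappa(\theta)=\pm1$ such that
\begin{equation}
\label{eq:cocycle}
\delta\varphi_\theta(a,b)
=\kappa(\theta)\,\frac2\pi\,\tau\bigl(\rho_\theta(a),\rho_\theta(b)\bigr)
\qquad(a,b\in B_n).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\omega$ has prime order greater than $n$. By
\cite[Theorem~A]{GG05}, $\delta\sign_\theta(a,b)$ is, up to a sign
independent of $a$ and $b$, the signature of the flat Hermitian bundle on
a pair of pants with boundary holonomies $\rho_\theta(a)$,
$\rho_\theta(b)$, and $\rho_\theta(ab)^{-1}$. By
\cite[Theorems~1 and~2]{KPW1}, this signature is $-2T$ plus the sum of the
values of a bounded function on the three holonomies, where $T$ is the
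Toledo invariant. The rotation number formula \cite[Theorem~12]{BIW} gives
$T=\pm\tau/\pi$. The two sides of \eqref{eq:cocycle} therefore differ by
$\delta u$ for a bounded function $u$. Both sides vanish on pairs of powers
of one braid. Thus $u$ is a bounded homomorphism on every cyclic subgroup,
and $u=0$.

These parameters are dense, so Lemma~\ref{lem:continuity} gives
\eqref{eq:cocycle} whenever $n\theta\notin\Z$.

Suppose finally that $n\theta\in\Z$. Adding a trivial strand does not
change the signature, and the formula is already known on $B_{n+1}$. The
subgroup $B_n$ fixes pointwise the radical $F$ of $U_n$, and
$U_n=F^\perp$ in $U_{n+1}$. We pass to the Levi factor as in
\cite[Section~6.2]{KPW2}. Conjugate by the isometry that multiplies $F$ by
$t$, multiplies an opposite isotropic line by $t^{-1}$, and fixes the
orthogonal complement of both. As $t\to0$, the action of $B_n$ converges
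to the sum of $\rho_\theta$ and a trivial representation. Since $\tau$ is
continuous and conjugation invariant, \eqref{eq:cocycle} follows.
\end{proof}

Put $I_n:=(1/n,1/2]$. Outside $I_n$ we have $p=0$, so $\varphi_\theta$ is
a homomorphism. We therefore assume from now on that $\mu$ is carried by
$I_n$. On $I_n$, the cocycle in \eqref{eq:cocycle} is not identically zero,
by Proposition~\ref{prop:single} below. By continuity, $\kappa$ is then
locally constant on $I_n\setminus\frac1n\Z$.

The difference $\rot-\eta(\cdot,0)$ is a bounded continuous function on
$\mathrm U(p,q)$. We may thus replace $\tau$ in \eqref{eq:cocycle} by the
coboundary of $\eta(\cdot,0)$ and integrate, without changing the bounded
class. Together with \eqref{eq:homogenization}, this gives
\begin{equation}
\label{eq:upper}
D(\varphi_\mu)\leq2\|[\delta\varphi_\mu]\|\leq2\int p_n\,d|\mu|.
\end{equation}

\section{The case of a single parameter}
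\label{sec:single}

Fix $\theta\in I_n$. Let $G=\mathrm U(p,q)$ if $\theta<1/2$, and let
$G=\mathrm{Sp}(2p,\R)\subset\mathrm U(p,p)$ if $\theta=1/2$. In the second
case choose coordinates in which $v(0)$ represents a Lagrangian subspace.
Let $\mathbf G$ be $\mathrm{SL}(p+q,\C)$ or $\mathrm{Sp}(2p,\C)$,
respectively, and let $V=V_\theta$ be the span of $G\,v(0)$. Then $V$ is
the $p$-th fundamental representation of $\mathbf G$, and
$\langle\cdot,\cdot\rangle$ is nondegenerate on $V$.

\subsection{Proximal elements}

Call $g\in G$ \emph{proximal} if it has a simple eigenvalue on $V$ whose
modulus exceeds that of all the others. The eigenline is a limit of lines
$\C v(g^NZ)$, so it is spanned by $v(g^+)$ for some $g^+\in\mathcal D$. The
adjoint $g^{-1}$ is also proximal, and we put $g^-:=(g^{-1})^+$. The points
$g^+$ and $g^-$ are transverse, and the normalized powers of $g$ converge
to the projector
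\[
P_g=\frac{\langle\,\cdot\,,v(g^-)\rangle}{\langle v(g^+),v(g^-)\rangle}\,v(g^+).
\]
If the class of $h\in G$ in $\mathbb P(\End V)$ is close to that of $g$, or
to that of $P_g$, then $h$ is proximal and $h^\pm$ is close to $g^\pm$.

We call $(g,h)$ a \emph{transverse pair} if both elements are proximal and
the points $g^+,g^-,h^+,h^-$ are pairwise transverse.

\begin{lemma}
\label{lem:cross-ratio}
For a transverse pair, $\tau(g^N,h^N)$ converges as $N\to\infty$ to
\[
R(g,h):=\alpha(g^+,h^-)+\alpha(h^+,g^-)-\alpha(g^+,g^-)-\alpha(h^+,h^-).
\]
\end{lemma}

\begin{proof}
The elements $g^Nh^N$ converge projectively to $P_gP_h$, which has rank one
and nonzero trace. They therefore have fixed points $Z_N\to g^+$, and
$W_N:=h^NZ_N\to h^+$. Evaluate the three rotation numbers at $Z_N$, $g^-$,
and $h^-$. By \eqref{eq:kernel},
\begin{align*}
\tau(g^N,h^N)
&=\eta(g^N,W_N)-\eta(g^N,g^-)+\eta(h^N,Z_N)-\eta(h^N,h^-)\\
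&=\alpha(W_N,g^-)-\alpha(Z_N,g^-)+\alpha(Z_N,h^-)-\alpha(W_N,h^-).
\end{align*}
Now let $N\to\infty$.
\end{proof}

When $p=q=1$, we have $\alpha(e^{it}w,w)=(t-\pi)/2$ for $|w|=1$ and
$0<t<2\pi$. Hence $R(g,h)=\pi$ if $g^-,g^+,h^-,h^+$ lie in
counterclockwise order, and $R(g,h)=-\pi$ if they lie in clockwise order.

\subsection{Commuting subgroups of rank one}

\begin{proposition}
\label{prop:single}
For each choice of sign there are $a,b\in B_n$ whose images under
$\rho_\theta$ form a transverse pair with $R=\pm p\pi$. In particular,
$D(\varphi_\theta)=2p$.
\end{proposition}

\begin{proof}
For $1\leq l\leq p$, put $r_l:=\lfloor l/\theta\rfloor-1$. Since
$\theta\leq1/2$ and $p<n\theta$,
\[
l-1<r_l\theta<l<(r_l+2)\theta<l+1,
\qquad
r_l+2\leq r_{l+1}\ (l<p),
\qquad
r_p+2\leq n.
\]
Consequently, the planes $\Pi_l:=U_{r_l+2}\cap U_{r_l}^\perp$ are mutually
orthogonal and have signature $(1,1)$.

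Fix $l$, write $r=r_l$, and let $\Gamma_l$ be generated by $x=T_{r+1}$ and
$y=\sigma_{r+1}$. This group acts by scalars on $U_r$, trivially on
$U_{r+2}^\perp$, and preserves $\Pi_l$. We claim that its image in
$\mathrm{PU}(\Pi_l)$ is nonelementary.

On $\Pi_l$, the image of $y-1$ is $\C e_{r+1}$. The image of $x-1$ lies in
the line $L=U_{r+1}\cap\Pi_l$, and it is nonzero. To see this, note that
for $(r+1)\theta\notin\Z$ the operator $x-1$ is $\omega^{r+1}-1$ times the
orthogonal projection onto $U_{r+1}$. By \eqref{eq:determinant}, the
coefficient of $e_r$ in $(x-1)e_{r+1}$ is
\[
-2i\,e^{i\pi(r+1)\theta}\sin(\pi r\theta)\neq0.
\]
By continuity, this formula also holds when $(r+1)\theta\in\Z$.

The line $L$ is neither equal nor orthogonal to $\C e_{r+1}$. Hence $x$ and
$y$ have no common eigenline in $\Pi_l$, and no common fixed point in the
closed disc. Moreover, $y$ is parabolic or is elliptic of order greater
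than two, so it preserves no geodesic. This proves the claim.

The commutator subgroup $\Gamma_l'$ acts trivially on $\Pi_l^\perp$ and as
a nonelementary subgroup of $\mathrm{SU}(\Pi_l)$. Its limit set is
infinite, and the pairs of fixed points of its hyperbolic elements are
dense in the square of that set. We can thus choose hyperbolic elements
$a_l,b_l\in\Gamma_l'$ with $a_l^-,a_l^+,b_l^-,b_l^+$ distinct and in the
cyclic order corresponding to the prescribed sign.

Put $a=a_1\cdots a_p$ and $b=b_1\cdots b_p$. Each has a simple dominant
eigenvalue on $\Lambda^p\C^{p+q}$, whose eigenline is the exterior product
of the attracting lines in the $\Pi_l$. This line lies in $V$, since it is
the limit of the iterates of $\C v(0)$. The pair is transverse, and
additivity of $\tau$ gives $R=\pm p\pi$. The last assertion follows from
Lemma~\ref{lem:cross-ratio} and \eqref{eq:cocycle}.
\end{proof}

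The same subgroups give a short proof of the following known fact.

\begin{lemma}
\label{lem:Zariski}
The complex Zariski closure of $\C^*\rho_\theta(B_n)$ is $\C^*\mathbf G$.
\end{lemma}

\begin{proof}
Let $\mathbf H$ be the derived group of its identity component. By
Clifford's theorem, $\C^{p+q}$ is a sum of isotypic $\mathbf H$-modules,
permuted transitively by $B_n$. The group $\mathbf H$ contains
$\mathrm{SL}(\Pi_1)$, and hence a transvection. These summands are
therefore irreducible and have dimension at least two. Each $\sigma_k$
fixes a nonzero vector in every summand, so it preserves every summand.
Thus $\mathbf H$ is irreducible.

By \cite[Proposition~6.4]{BH}, a connected irreducible subgroup of
$\mathrm{SL}$ normalized by a pseudoreflection of determinant $\lambda$ is
$\mathrm{SL}$ if $\lambda\neq\pm1$, and is $\mathrm{SL}$ or $\mathrm{Sp}$
if $\lambda=1$. This proves the lemma.
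\end{proof}

\section{Separation of parameters}
\label{sec:separation}

A \emph{cell} is a point of $I_n$, or a compact interval in $I_n$ disjoint
from $\frac1n\Z\cup\{\frac12\}$. Over a cell, $p$ and $q$ are constant, and
we choose coordinates so that $\rho_\theta$ is continuous in $\theta$.
Write $|a|_\theta$ for the distance from $\rho_\theta(a)$ to the identity
in a fixed left-invariant Riemannian metric on $\mathrm{PU}(p,q)$. We call
$\theta$ \emph{generic} if $e^{i\pi\theta}$ is transcendental. Only
countably many parameters are not generic.

\begin{definition}
Let $E$ be a cell. A sequence of braids $(k_m)$ is \emph{$E$-null} if
$\sup_{\theta\in E}|k_m|_\theta\to0$. A parameter $\theta'\in I_n$ is
\emph{free over $E$} if some $E$-null sequence satisfies
$|k_m|_{\theta'}\not\to0$.
\end{definition}

We use Zassenhaus's commutator estimate. There is $\varepsilon_0>0$ such
that, if $|x|_\theta,|y|_\theta<\varepsilon_0$ for all $\theta\in E$, then
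the sequence
\begin{equation}
\label{eq:commutators}
k_0=x,\qquad k_{m+1}=[k_m,y]
\end{equation}
is $E$-null. As reduced words in $x$ and $y$, the $k_m$ have lengths
tending to infinity.

Call a cell \emph{small} if, for some $N\geq2$, the braids $x=\sigma_1^N$
and $y=\sigma_2^N$ satisfy this hypothesis. Every point $\theta<1/2$ is a
small cell, since $\lambda^N$ can be made arbitrarily close to $1$. So is
every sufficiently short interval cell containing it.

\subsection{Generic parameters}

We need a classical fact on approximation with integer coefficients
\cite{HZ}. In a compact real interval of length less than $4$, there is a
finite set $J$ of algebraic integers such that every continuous real
function vanishing on $J$ is a uniform limit of polynomials with integer
coefficients.

\begin{proposition}
\label{prop:generic}
Let $E$ be a small cell. Then $1/2$ and all generic parameters outside $E$
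are free over $E$.
\end{proposition}

\begin{proof}
Form the $E$-null sequence \eqref{eq:commutators} from $\sigma_1^N$ and
$\sigma_2^N$. At $\theta=1/2$, these braids act on $U_3$ as the $N$-th
powers of the two standard unipotent generators of $\mathrm{SL}(2,\Z)$.
They generate a free group, so no $\rho_{1/2}(k_m)$ is scalar. Since
$\rho_{1/2}$ has discrete image, $1/2$ is free over $E$. In particular,
$E\neq\{1/2\}$. The Burau matrices are Laurent polynomials in
$e^{i\pi\theta}$, so we also have $|k_m|_{\theta'}>0$ for every generic
$\theta'$.

Fix a generic $\theta'\notin E$. Given $P\in\Z[s]$, write
\[
(2-t-t^{-1})P(t+t^{-1})=\sum_l c_lt^l,
\qquad
w(k):=\prod_{j=1}^{n-1}\prod_l\sigma_j^{l}k^{c_l}\sigma_j^{-l}.
\]
For each $\theta$, the word $w$ defines a smooth self-map of
$\mathrm{PU}(p,q)$ fixing the identity. If $\theta<1/2$, then
$\Ad\rho_\theta(\sigma_j)$ is semisimple with eigenvalues $1$ and
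$\lambda^{\pm1}$. The derivative of $w$ at the identity is therefore
$P(s_\theta)\Delta_\theta$, where
\[
s_\theta:=-2\cos2\pi\theta,
\qquad
\Delta_\theta:=\sum_{j=1}^{n-1}
\bigl(2-\Ad\rho_\theta(\sigma_j)-\Ad\rho_\theta(\sigma_j)^{-1}\bigr).
\]

For $n\theta\notin\Z$, the determinant of $\Delta_\theta$ is given by a
Laurent polynomial in $e^{i\pi\theta}$ with rational coefficients. This
polynomial is nonzero. Indeed, for $0<\theta<1/n$ the representation is
irreducible and preserves a definite form, so $\Delta_\theta$ is positive
definite. Hence $\Delta_{\theta'}$ is invertible.

The map $\theta\mapsto s_\theta$ embeds $I_n$ in an interval of length less
than $4$, and $s_{\theta'}$ is transcendental. By the approximation
theorem, we can choose $P$ with
\[
|P(s_\theta)|\,\|\Delta_\theta\|\leq\tfrac14\quad(\theta\in E),
\qquad
|P(s_{\theta'})|\geq4\|\Delta_{\theta'}^{-1}\|.
\]
There is then $\varepsilon>0$ such that
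\begin{align*}
|w(k)|_\theta&\leq\tfrac12|k|_\theta
&&\text{if }\theta\in E\text{ and }|k|_\theta<\varepsilon,\\
|w(k)|_{\theta'}&\geq2|k|_{\theta'}
&&\text{if }|k|_{\theta'}<\varepsilon.
\end{align*}
For large $m$, let $k_m'$ be the first of $k_m,w(k_m),w(w(k_m)),\ldots$
with $|k'_m|_{\theta'}\geq\varepsilon$. It exists because
$|k_m|_{\theta'}>0$. The sequence $(k_m')$ is $E$-null, so $\theta'$ is
free over $E$.
\end{proof}

\subsection{Pairs of arbitrary parameters}

For atoms of the measure, we cannot discard countably many parameters. The
following weaker statement has no exceptions.

\begin{proposition}
\label{prop:points}
If $\theta\neq\theta'$ belong to $I_n\setminus\{1/2\}$, then at least one
of them is free over the other.
\end{proposition}

\begin{proof}
Suppose not. Then $\rho_\theta(a)\mapsto\rho_{\theta'}(a)$ is an
isomorphism of topological groups between the projective images. It
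extends to an isomorphism of their closures, which are Lie groups.

If these have positive dimension, their complexified Lie algebras are the
full special linear algebras, by Lemma~\ref{lem:Zariski}. Comparing the
eigenvalues of $\Ad\sigma_1$ gives $\lambda'=\lambda^{\pm1}$, and hence
$\theta'=\theta$.

Thus both images are discrete, and $\sigma_1$ has the same finite order
$d\geq3$ in both. Write $1/2-\theta=j/d$ in lowest terms, with $j<d/2$. If
$d\in\{3,4,6\}$, then $j=1$, and again $\theta'=\theta$. If $d=5$, the two
parameters are $1/10$ and $3/10$, so $n>10$. At $1/10$ the space $U_4$ is
definite, so the discrete image of $B_4$ is finite. At $3/10$ it contains
the infinite image of the group $\Gamma_1$ from
Proposition~\ref{prop:single}. This is a contradiction.

Suppose that $d\geq7$. It suffices to show that discreteness forces $j=1$,
which is a case of Knapp's theorem \cite{Knapp}. We recall the argument.
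The image $\Gamma$ of $B_3$ in $\mathrm{PU}(U_3)$ is generated by elements
of orders $2$ and $3$ whose product has order $d$. It is discrete, because
$[B_3,B_3]$ acts trivially on $U_3^\perp$ and has image of finite index in
$\Gamma$. It is infinite by the classification of finite subgroups of
$\mathrm{PGL}(2,\C)$. Hence it is the rotation group of a hyperbolic
triangle with angles $\pi/2,\pi/3,\pi j/d$. The translates of this triangle
and its mirror image cover the disc. The quotient is therefore compact,
with area at most $2\pi(1/6-j/d)$. A compact orientable hyperbolic
orbifold with a cone point of order at least $d$ has area at least
$2\pi(1/6-1/d)$. Thus $j=1$.
\end{proof}

The relation ``is not free over'' is transitive. By
Proposition~\ref{prop:points}, it is a partial order. Every finite subset
of $I_n\setminus\{1/2\}$ can therefore be listed so that each element is
free over all later ones.

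\section{From single parameters to arbitrary measures}
\label{sec:measures}

\subsection{Null sequences with limits of rank one}

\begin{lemma}
\label{lem:algebra}
A unital subalgebra $\mathcal A\subset\End V$ normalized by $\mathbf G$ is
either $\C$ or $\End V$.
\end{lemma}

\begin{proof}
If $\mathcal J$ is the radical of $\mathcal A$, then $\mathcal JV$ is a
proper invariant subspace, so $\mathcal J=0$. The connected group
$\mathbf G$ fixes the central idempotents of $\mathcal A$, so $\mathcal A$
is simple. Thus $V=V_1\otimes V_2$ with $\mathcal A=\End V_1$. Derivations
of a matrix algebra are inner, so this is a tensor product of irreducible
representations of the Lie algebra of $\mathbf G$. The highest weight of
$V$ is fundamental. Hence one of the factors is trivial.
\end{proof}

The next proof ends with the usual ping-pong estimate for products of
proximal operators; compare \cite{AMS}.

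\begin{lemma}
\label{lem:rank-one}
Let $E$ and $E'$ be cells, and let $\theta'\in E'$ be free over $E$. There
are a neighborhood $O$ of $\theta'$ in $E'$ and an $E$-null sequence
$(k_m)$ such that, for every $\theta\in O$, all limit points of
$\rho_\theta(k_m)$ in $\mathbb P(\End V)$ have rank one.
\end{lemma}

\begin{proof}
Let $S\subset\End V$ be the set of limits of sequences
$c_m\rho_{\theta'}(\gamma_m)$, where $c_m\in\C$ and $(\gamma_m)$ is
$E$-null. It is a closed cone and a semigroup, it contains the identity,
and it is normalized by $\rho_{\theta'}(B_n)$. Since $\theta'$ is free over
$E$, it contains a nonscalar operator. By Lemmas~\ref{lem:Zariski}
and~\ref{lem:algebra}, $S$ spans $\End V$.

Let $g\in\rho_{\theta'}(B_n)$ be proximal. Choose $f,f'\in S$ with
\[
\langle f\,v(g^-),v(g^-)\rangle\neq0,
\qquad
\langle f'v(g^+),v(g^+)\rangle\neq0.
\]
The elements $(g^Nfg^{-N})(g^{-N}f'g^N)$ of $S$ converge projectively to
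$P_g\,f\,P_{g^{-1}}f'P_g$, which is a nonzero multiple of $P_g$. Thus
$P_g\in S$.

Apply this to a transverse pair $(g,h)$ given by
Proposition~\ref{prop:single}. For every $\varepsilon>0$ we obtain braids
$x,y$ with $|x|_\theta,|y|_\theta<\varepsilon_0$ on $E$, such that the
images at $\theta'$ of $x^{\pm1},y^{\pm1}$ are projectively within
$\varepsilon$ of $P_{g^{\pm1}},P_{h^{\pm1}}$. Here the assertion for the
inverses follows by taking adjoints. The same estimates hold on a
neighborhood $O$ of $\theta'$.

Normalize these four operators to have norm one. By transversality, there
are $c,C>0$, independent of small $\varepsilon$, such that a reduced
product $M$ of length $\ell$ satisfies
\[
\|M\|\geq c^\ell,
\qquad
\|\Lambda^2M\|\leq(C\varepsilon)^\ell.
\]
The first inequality holds because each factor sends vectors near the
three relevant attracting lines to vectors near its own, and multiplies
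their norms by at least $c$. The second is submultiplicativity. If
$C\varepsilon<c^2$, then $\|\Lambda^2M\|/\|M\|^2\to0$ as $\ell\to\infty$.
The sequence \eqref{eq:commutators} has the required properties.
\end{proof}

\subsection{Gluing braids}

We first choose conjugators that are in general position for all relevant
parameters at once. Let $\mathbf G_\theta^{\mathrm{ad}}$ be the adjoint
group of $\mathbf G$ at the parameter $\theta$.

\begin{lemma}
\label{lem:general-position}
Let $F\subset I_n$ be finite and $L\geq1$. There is a sequence
$(\boldsymbol\gamma_s)$ in $B_n^L$ with the following property. If $\theta$
is generic or belongs to $F$, and $\Phi$ is a nonzero regular function on
$(\mathbf G_\theta^{\mathrm{ad}})^L$, then
$\Phi(\rho_\theta(\boldsymbol\gamma_s))\neq0$ for all large $s$.
\end{lemma}

\begin{proof}
The representation $\rho_\theta$ is defined over
$K=\mathbb Q(e^{i\pi\theta})$. The $K$-points of a proper subvariety lie in
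a proper subvariety defined over $K$, and there are only countably many of
these. Their preimages in $B_n^L$ are the same for all generic $\theta$.
We thus have a countable family of subsets to avoid.

No finite subfamily covers $B_n^L$. Indeed, consider the Zariski closure of
$B_n^L$ in the product of the groups $(\mathbf G_\theta^{\mathrm{ad}})^L$,
taken over $F$ and one generic parameter. Its identity component is
irreducible and maps onto each factor, by Lemma~\ref{lem:Zariski}. Choose
$\boldsymbol\gamma_s$ outside the first $s$ subsets of the family.
\end{proof}

\begin{proposition}
\label{prop:gluing}
Let $E$ be a cell and $a,a'\in B_n$. Let $\nu$ be a finite positive
measure, with finitely many atoms, on a finite disjoint union of cells.
Assume that for $\nu$-almost every $\theta$, the parameter $\theta$ is free
over $E$ and $\rho_\theta(a)$ is proximal. Then, for every
$\varepsilon>0$, there is $a''\in B_n$ such that
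\begin{enumerate}
\item $|(a')^{-1}a''|_\theta<\varepsilon$ for all $\theta\in E$;
\item outside a set of $\nu$-measure less than $\varepsilon$, the classes
of $\rho_\theta(a'')$ and $P_{\rho_\theta(a)}$ in
$\mathbb P(\End V_\theta)$ are within $\varepsilon$ of each other.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the candidates.}
By Lemma~\ref{lem:rank-one} and inner regularity, we can discard a set of
measure less than $\varepsilon/2$ and assume the following. The measure
$\nu$ is carried by a compact set $K$ on which $\rho_\theta(a)$ is
proximal. There are $E$-null sequences $k^{(1)},\ldots,k^{(L)}$ such that,
at each point of $K$, one of them has only limit points of rank one.

For $\boldsymbol\gamma=(\gamma_1,\ldots,\gamma_L)\in B_n^L$, put
$f_m(\boldsymbol\gamma):=\prod_l\gamma_lk_m^{(l)}\gamma_l^{-1}$. We look
for $a''$ in the form
\begin{equation}
\label{eq:candidate}
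a''=\bigl(a^Nf_m(\boldsymbol\gamma)a^{-N}\bigr)\,a'\,
\bigl(a^{-N}f_m(\boldsymbol\gamma')a^N\bigr).
\end{equation}
Let $(\boldsymbol\gamma_s,\boldsymbol\gamma_s')$ be the sequence in
$B_n^{2L}$ given by Lemma~\ref{lem:general-position}, with $F$ the set of
atoms of $\nu$. Choose $m=m(N)\geq N$ so large that
$|(a')^{-1}a''|_\theta<1/N$ on $E$ for the first $N$ terms of this
sequence. For any fixed $s$, condition (1) then holds for large $N$.

\smallskip
\noindent\emph{Step 2: a limiting measure.}
Normalize to norm one the operators on $V_\theta$ given by
$k^{(1)}_{m(N)},\ldots,k^{(L)}_{m(N)}$ and $a^{-N}a'a^{-N}$, and call them
$M_1,\ldots,M_L$ and $X$. Let $\nu_N$ be the image of $\nu$ under
\[
\theta\longmapsto(\theta,M_1,\ldots,M_L,X).
\]
These measures live on a fixed compact metric space. Pass to a subsequence
converging weakly to a measure $\nu_\infty$. Its projection to $K$ is
$\nu$. By dominated convergence, the integral of
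$\min_l\|\Lambda^2M_l\|$ against $\nu_N$ tends to zero. Hence, at
$\nu_\infty$-almost every point, some $M_l$ has rank one.

\smallskip
\noindent\emph{Step 3: choice of the conjugators.}
Fix such a point and put $v^\pm=v(\rho_\theta(a)^\pm)$. For
$\mathbf g,\mathbf g'\in\mathbf G^L$, define
\[
Q(\mathbf g):=\prod_lg_lM_lg_l^{-1},
\qquad
\Phi(\mathbf g,\mathbf g')
:=\bigl\langle Q(\mathbf g)\,X\,Q(\mathbf g')v^+,v^-\bigr\rangle.
\]
The function $\Phi$ is regular and descends to the adjoint group. We claim
that it is nonzero. By irreducibility, the $g_l$ can be chosen one after
another so that $Q(\mathbf g)\neq0$. This operator has rank one, say
$Q(\mathbf g)=\xi(\cdot)u$. For $h,h'\in\mathbf G$,
\[
\Phi(h\mathbf g,h'\mathbf g)
=\langle hu,v^-\rangle\;\xi(h^{-1}Xh'u)\;\xi\bigl((h')^{-1}v^+\bigr).
\]
Each factor is a nonzero regular function on the connected group
$\mathbf G\times\mathbf G$, which proves the claim.

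Let $\Phi_s$ be the value of $\Phi$ at the image of
$(\boldsymbol\gamma_s,\boldsymbol\gamma_s')$. It is a continuous function
of $(\theta,M_1,\ldots,M_L,X)$. At $\nu_\infty$-almost every point it is
nonzero for all large $s$. We can therefore fix $s$ and $c>0$ with
$\nu_\infty\{|\Phi_s|\leq c\}<\varepsilon/2$. This set is closed, so the
same inequality holds for $\nu_N$ when $N$ is large in our subsequence.

Write $P=P_{\rho_\theta(a)}$. The normalized powers $A_N$ of
$\rho_\theta(a)$ converge to $P$ uniformly on $K$. By
\eqref{eq:candidate}, $\rho_\theta(a'')$ is proportional to
$A_NQXQ'A_N$, where $Q$ and $Q'$ are the products attached to
$\boldsymbol\gamma_s$ and $\boldsymbol\gamma_s'$. These are bounded
independently of $N$, so
\[
A_NQXQ'A_N=\frac{\Phi_s}{\langle v^+,v^-\rangle}\,P+o(1)
\]
uniformly on $K$. This gives (2) on the set where $|\Phi_s|>c$.
\end{proof}

\subsection{The lower bound}

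\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
By \eqref{eq:upper}, it suffices to prove
$D(\varphi_\mu)\geq2\int p_n\,d|\mu|$. Both sides are continuous in $\mu$
for the total variation norm. Fix $\varepsilon>0$. Given a sign $e=\pm1$,
say that a pair of braids is \emph{$e$-good at $\theta$} if its image under
$\rho_\theta$ is a transverse pair with
\[
e\,\kappa(\theta)\,\frac2\pi\,R>2p_n(\theta)-\varepsilon.
\]
On a cell, this is an open condition on $\theta$. By
Proposition~\ref{prop:single}, there is an $e$-good pair at every
parameter.

After changing $\mu$ by an arbitrarily small amount in total variation, we
may assume that it is carried by disjoint cells $E_1,\ldots,E_M$ with the
following properties:
\begin{itemize}
\item $\mu$ has constant sign $e_j$ on $E_j$, and has no atoms on the
cells that are intervals;
\item each cell other than $\{1/2\}$ is small;
\item some pair $(a_j',b_j')$ is $e_j$-good at every point of $E_j$.
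\end{itemize}
To achieve this, keep finitely many atoms. Approximate the positive and
negative parts of the diffuse part by their restrictions to disjoint
compact sets that avoid these atoms and $\frac1n\Z\cup\{\frac12\}$. Cover
the compact sets by finitely many short intervals, and trim the intervals
to make them disjoint.

Order the cells as follows. The point $1/2$, if present, comes first. The
intervals come next. The other points come last, listed so that each is
free over the later ones. By Propositions~\ref{prop:generic}
and~\ref{prop:points}, $|\mu|$-almost every point of
$E_1\cup\cdots\cup E_{j-1}$ is free over $E_j$.

Call a pair good at $\theta\in E_j$ if it is $e_j$-good there. We show by
induction on $j$ that some pair $(a_j,b_j)$ is good on
$E_1\cup\cdots\cup E_j$ outside a set of $|\mu|$-measure less than
$j\varepsilon/M$. For $j=1$, take $(a_1',b_1')$. For the inductive step,
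choose a compact subset $K$ of $E_1\cup\cdots\cup E_{j-1}$ on which
$(a_{j-1},b_{j-1})$ is good, and whose complement has measure less than
$(j-1)\varepsilon/M$. Apply Proposition~\ref{prop:gluing}, with $E=E_j$ and
$\nu$ the restriction of $|\mu|$ to $K$, first to $(a_{j-1},a_j')$ and then
to $(b_{j-1},b_j')$. Call the resulting braids $a_j$ and $b_j$.

Their images are proximal on $E_j$, with fixed points as close as we wish
to those of $a_j'$ and $b_j'$. On $K$, outside a set of arbitrarily small
measure, they are proximal with fixed points as close as we wish to those
of $a_{j-1}$ and $b_{j-1}$. Transversality is open, $R$ is continuous in
the four fixed points, and $K$ and $E_j$ are compact. This completes the
induction.

Put $(a,b)=(a_M,b_M)$. We have $|\delta\varphi_\theta|\leq2p_n(\theta)<n$
for every $\theta$. By \eqref{eq:cocycle}, Lemma~\ref{lem:cross-ratio}, and
dominated convergence,
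\[
\liminf_{N\to\infty}\delta\varphi_\mu(a^N,b^N)
\geq2\int p_n\,d|\mu|-\varepsilon|\mu|(I_n)-2n\varepsilon.
\]
Letting $\varepsilon$ and the change in $\mu$ tend to zero gives the
required inequality.
\end{proof}

\section{Pointed spheres and hyperelliptic Dehn twists}
\label{sec:spheres}

We use the convention that positive torus links have negative signature.
The lattice point formula for their signatures
\cite{Litherland,GG05} gives
\begin{equation}
\label{eq:twist}
\varphi_\theta(T_r)
=-r\sum_{k=1}^{r-1}\Bigl(1-2\Bigl|\frac kr-\theta\Bigr|\Bigr)
=2\{r\theta\}(1-\{r\theta\})-2\theta(1-\theta)r^2,
\end{equation}
where braces denote the fractional part. Let $\writhe\colon B_m\to\Z$ be
the exponent sum. For $\theta=j/m$, put
\[
\psi_{m,j}:=\varphi_\theta+\frac{2m\,\theta(1-\theta)}{m-1}\writhe.
\]
Since $\writhe(T_r)=r(r-1)$, equation \eqref{eq:twist} becomes
\begin{equation}
\label{eq:sphere-twist}
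\psi_{m,j}(T_r)
=2\{r\theta\}(1-\{r\theta\})-2\theta(1-\theta)\frac{r(m-r)}{m-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The group $\mathcal M_0^m$ is the quotient of $B_m$ by the normal closure
$\mathcal N$ of $T_{m-1}$ and $T_m$. Since $U_{m-1}$ maps isomorphically
onto the quotient of $U_m$ by its radical, both twists have scalar image
under $\rho_\theta$. By \eqref{eq:cocycle},
$\delta\psi_{m,j}(k,a)=0$ for all $k\in\mathcal N$ and $a\in B_m$. In
particular, $\psi_{m,j}$ restricts to a conjugation-invariant homomorphism
on $\mathcal N$. It vanishes on both twists by \eqref{eq:sphere-twist}, so
it descends to $\mathcal M_0^m$.

As $\mathcal M_0^m$ has finite abelianization, a homogeneous quasimorphism
on it is determined by its bounded class. Thus $\psi_{m,j}$ is the
quasimorphism of \cite{CMS}, up to the sign convention. Adding a
homomorphism and passing to a quotient do not change the defect. The
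formula now follows from part (1), since $p_m(j/m)=j-1$.
\end{proof}

Let $\mathcal H_g$ be the hyperelliptic mapping class group of genus
$g\geq2$. Let $t_h\in\mathcal H_g$ be the Dehn twist about a symmetric
separating curve of genus $h$, where $1\leq h\leq g/2$.

\begin{corollary}
\label{cor:scl}
Put $m=2g+2$ and $r=2h+1$. For every $2\leq j\leq g+1$,
\[
\scl_{\mathcal H_g}(t_h)\geq\frac1{j-1}
\left|\frac{j(m-j)\,r(m-r)}{m^2(m-1)}
-\Bigl\{\frac{rj}m\Bigr\}\Bigl(1-\Bigl\{\frac{rj}m\Bigr\}\Bigr)\right|.
\]
In particular,
\[
\scl_{\mathcal H_g}(t_h)\geq\frac{2h(2h+1)}{(g+1)(2g+1)}.
\]
\end{corollary}

\begin{proof}
The Birman--Hilden map $\mathcal H_g\to\mathcal M_0^m$ sends $t_h$ to a
conjugate of $T_r^2$. Apply \eqref{eq:Bavard} to $\psi_{m,j}$, using
\eqref{eq:sphere-twist} and $D(\psi_{m,j})=2(j-1)$. The second inequality
is the case $j=2$.
\end{proof}

The case $j=g+1$ is Monden's bound $h(g-h)/(g(2g+1))$ \cite{Monden}. For
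$g=2h$, the choice $j=2$ gives $g/(2g+1)$, which is four times as large.
Since $\mathcal H_2$ is the full mapping class group, a separating Dehn
twist in genus two has stable commutator length at least $2/5$. By
Theorem~\ref{thm:main}(3), no linear combination of the $\psi_{m,j}$ gives
a better bound in \eqref{eq:Bavard} than the best single one.

\end{document}
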